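\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\mm}{{\mathfrak m}}
\newcommand{\fa}{{\mathfrak a}}
\DeclareMathOperator{\wt}{wt}

\title{Simple orbifold singularities and invertible polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For the trivial group and for a reflection of order two, V.~I.~Arnold classified the invariant function germs without moduli, the so-called simple ones, and characterized them by their Milnor lattices. We treat arbitrary finite groups. Up to a quadratic summand, the germs which are simple with respect to some finite abelian group are exactly the invertible polynomials of Berglund and H\"ubsch. For non-abelian groups one needs in addition only finitely many exceptional polynomials in each dimension. We characterize simple germs by a part of the spectrum. We also prove Arnold's criterion in terms of the intersection form and the monodromy group for all real representations and show that it fails in general.
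\end{abstract}

\section{Introduction}
In \cite{EG}, W.~Ebeling and S.~M.~Gusein-Zade introduced a Milnor lattice and an intersection form for a pair $(f,G)$ consisting of a function germ and a finite abelian group of its symmetries. Such pairs are the input of the quantum singularity theory \cite{FJR}. The standard examples are provided by the invertible polynomials, for which one has the Berglund--H\"ubsch--Henningson duality \cite{BHe,BHu}.

In the classical theory, the first task of the Milnor lattice is to recognize the simple singularities $A_k$, $D_k$, $E_6$, $E_7$, $E_8$ \cite{A1,AGV}. The problem of finding the simple germs in the presence of a finite group goes back to Arnold \cite{AP}, who solved it for a reflection of order two \cite{A2}. Gusein-Zade and A.-M.~Ya.~Rauch solved it for the groups of order two and three and for corner singularities \cite{GR2,GR3}. They asked whether, for other groups, simplicity can still be read off the intersection form and the monodromy group, and whether this can be proved without a classification \cite[Section~2]{GR2}. For groups of prime order, I.~A.~Proskurnin showed that the corank of simple germs is unbounded \cite{P1} and that the stable germs (the analogues of Morse germs) are invertible polynomials \cite{P2}.

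Here we consider all finite groups and any number of variables. We give a criterion of simplicity (Theorem~\ref{crit}) and answer the question of Gusein-Zade and Rauch: positively for real representations (Theorem~\ref{real}) and negatively in general (Example~\ref{quartic}). The main results are the normal forms. For abelian groups these are precisely the invertible polynomials (Theorem~\ref{abelian}). This gives a coordinate-free description of the class on which Berglund--H\"ubsch mirror symmetry is based. For arbitrary groups one has to add a so-called core, taken from a finite set depending only on the number of variables (Theorem~\ref{general}). For a fixed action, the simple germs lie in finitely many series with one varying exponent each, as in Arnold's lists (Corollary~\ref{series}).

To obtain the normal forms we select one monomial for each variable, in the manner of \cite{KS}, and prove that no invariant vector field of weight zero annihilates the resulting polynomial. A count of dimensions then shows that this polynomial is equivalent to the given germ. The passage to non-abelian groups uses Jordan's theorem and a study of the variables of small weight.

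The last section contains examples, among them the complete list for two variables. For three or more variables we prove that the set of cores is finite, but we do not list its elements.

\section{Simple invariant germs}
Let $G\subset{\rm GL}(n,\CC)$ be a finite group and let $\mm$ be the ideal of holomorphic germs on $(\CC^n,0)$ vanishing at the origin. Throughout, $f\in\mm^2$ is a $G$-invariant germ with an isolated critical point. We denote its Jacobian ideal by $I_f$, its local algebra by $Q_f$ and its Milnor number by $\mu$. Two germs are \emph{$G$-equivalent} if they differ by an equivariant change of coordinates.

\begin{definition}
The germ $f$ is \emph{$G$-simple} if, for all large $k$, a neighbourhood of its $k$-jet in the space of jets of invariant germs from $\mm^2$ meets only finitely many $G$-equivalence classes. It is \emph{$G$-stable} if $Q_f^G=\CC$.
\end{definition}

We use the equivariant forms of the splitting lemma, of finite determinacy and of the versality theorem, see \cite{Sl}. The latter says that an invariant deformation whose initial velocities span $Q_f^G$ is versal among invariant deformations. The same holds for multigerms.

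Gradings are always defined by positive rational weights $w_i$ of linear coordinates and are preserved by $G$. The word ``homogeneous'' refers to the grading, and a quasihomogeneous germ has weight one. The vector field $h\,\partial/\partial x_i$ has weight $\wt h-w_i$. The grading operator is $J={\rm diag}(e^{2\pi \sqrt{-1}\,w_i})$.

The partial derivatives of $f$ form a regular sequence. So a vector field annihilating a quasihomogeneous $f$ is a combination of the fields
\begin{equation}\label{koszul}
\frac{\partial f}{\partial x_i}\frac{\partial}{\partial x_j}-\frac{\partial f}{\partial x_j}\frac{\partial}{\partial x_i}\,,\qquad\text{of weight } 1-w_i-w_j .
\end{equation}
If all $w_i<1/2$, no non-zero field of weight $\le0$ annihilates $f$.

The next statement is an equivariant form of K.~Saito's theorem \cite{Sa}; cf.\ \cite{P2} for groups of prime order.

\begin{lemma}\label{saito}
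If $f\in I_f$, then $f$ is $G$-equivalent to $f_0(x)+q(u)$, where $q$ is a non-degenerate quadratic form and $f_0\in\mm^3$ is quasihomogeneous with weights less than $1/2$.
\end{lemma}

\begin{proof}
By the splitting lemma we may assume that $f\in\mm^3$. By averaging, $f=\xi f$ with an invariant vector field $\xi$. It vanishes at the origin since the singular point is isolated. The semisimple part $\xi_s$ of the formal derivation $\xi$ is invariant as well, and $\xi_sf=f$. Thus in suitable formal coordinates $G$ is linear and $\xi_s=\sum w_ix_i\,\partial/\partial x_i$ with $w_i\in\CC$.

Since the $x_i$-axis is not critical, $f$ contains a monomial $x_i^{a_i}x_{\kappa(i)}$ with $a_i\ge2$ (possibly $\kappa(i)=i$). Therefore
\begin{equation}\label{weights}
w_i=(1-w_{\kappa(i)})/a_i .
\end{equation}
The right hand side is a contraction of $\CC^n$ which maps $[0,1/2]^n$ to $(0,1/2]^n$. Hence the solution is unique, rational, and lies in $(0,1/2)^n$. Finite determinacy completes the proof.
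\end{proof}

Let $H^{\det}$ be the part of the vanishing cohomology of $f$ on which $G$ acts as on $dx=dx_1\wedge\dots\wedge dx_n$. Its dimension is $\dim Q_f^G$ \cite{W}. The spectral numbers of $f$, normalized to be symmetric about $n/2$, are the jumps of a canonical filtration $V^\bullet$ on $Q_f\,dx$, and $fV^\alpha\subset V^{\alpha+1}$ \cite{SS}. Those of $H^{\det}$ are the jumps on $Q_f^G\,dx$. For a quasihomogeneous $f$, a non-zero homogeneous class $h\in Q_f$ gives the number $\wt h+\sum w_i$.

\begin{theorem}\label{crit}
The following conditions are equivalent.
\begin{itemize}
\item[\rm(a)] The germ $f$ is $G$-simple.
\item[\rm(b)] Up to $G$-equivalence, $f$ is quasihomogeneous and all homogeneous invariants of weight $\ge1$ lie in $I_f$.
\item[\rm(c)] Any two spectral numbers of $H^{\det}$ differ by less than $1$.
\end{itemize}
\end{theorem}

\begin{proof}
Condition (c) forces $f\,dx=0$ in $Q_f\,dx$. So (b) and (c) are equivalent by Lemma~\ref{saito}. Consider one more condition:
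\begin{itemize}
\item[(d)] if $h\in\mm^2$ is invariant and $f+sh$ has constant Milnor number for small $s$, then $h\in I_f$.
\end{itemize}

(a)$\Rightarrow$(d). Orbits in jet spaces are constructible, so almost all members of the family lie in one orbit. Thus $h\in I_{f+sh}$ for small $s\ne0$. These ideals have constant codimension, so we can pass to the limit $s\to0$.

(d)$\Rightarrow$(b). Take $h=f$ and apply Lemma~\ref{saito}. Then take for $h$ a homogeneous invariant of weight $\ge1$.

(b)$\Rightarrow$(a). We use the Lyashko--Looijenga map, cf.\ \cite{Lo,En} for the trivial group. Let $e_1,\dots,e_r$ be a homogeneous basis of $Q_f^G$ and let $F_t=f+\sum t_ie_i$. Since $\wt e_i<1$, the $e_i$ form a basis of $(\CC[x]/I_{F_t})^G$ for every $t$. Each orbit of critical points of $F_t$ contributes a non-zero summand to this algebra. Let $\Lambda(t)$ be the characteristic polynomial of the multiplication by $F_t$ on it.

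Suppose that all critical values of $F_t$ vanish. Using the $\CC^*$-action, we can make $t$ small. A perturbation with only one critical value has only one critical point \cite{Ga,La}, so $t$ lies in the stratum $\mu={\rm const}$. For a quasihomogeneous germ, this stratum is spanned by the basis elements of $Q_f$ of weight $\ge1$ \cite{Va}. Hence $t=0$. The map $\Lambda$ is weighted homogeneous with positive weights, so all its fibres are finite.

By versality, every invariant germ from $\mm^2$ close to $f$ is $G$-equivalent to the germ $g$ of some $F_t$ at a fixed point of $G$. We claim that $g$ satisfies (d). Let $g+sh$ have constant Milnor number. Deform the multigerm of $F_t$ by $sh$ at this point and trivially at the other critical points. By versality this deformation is induced by a curve $t(s)$. The map $\Lambda$ is constant on it. So the curve is constant and $h\in I_g$.

Thus all nearby germs satisfy (b). By $\mu=\prod(1/w_i-1)$ and (\ref{weights}), only finitely many graded representations occur for their cubic parts $g_0\in\mm^3$. For a fixed graded representation there is at most one class of $g_0$, by Lemma~\ref{open} below. The non-degenerate invariant quadratic forms on a representation also form at most one class.
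\end{proof}

For a grading with all $w_i<1/2$, let $W$ be the space of invariant polynomials of weight one and let $\fa$ be the space of invariant vector fields of weight zero.

\begin{lemma}\label{open}
Assume that $f\in W\subset I_f$. If $p\in W$ is not annihilated by any non-zero element of $\fa$, then $p$ is obtained from $f$ by a graded equivariant automorphism. This applies, in particular, if $p$ has an isolated critical point.
\end{lemma}

\begin{proof}
By averaging, $W=\fa f$. Thus $\dim W\le\dim\fa$ and therefore $\fa p=W$. Now $\fa$ is the Lie algebra of the algebraic group of graded equivariant automorphisms. The orbits of $f$ and $p$ are both Zariski open in $W$, so they coincide. The last assertion follows from (\ref{koszul}).
\end{proof}

\begin{remark}\label{addJ}
If $f$ satisfies (b), then it is stable with respect to the group generated by $G$ and $J$, since the invariants of $J$ have integer weights.
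\end{remark}

\section{Intersection form}
Here we assume that the representation is \emph{real}, i.e., preserves a non-degenerate quadratic form. Adding squares of invariant variables, we can achieve that $n\equiv3\bmod 4$. Let $H_{\det}$ be the sublattice of the Milnor lattice on which $G$ acts by the character $\det=\pm1$. The \emph{equivariant monodromy group} is the monodromy group of the invariant miniversal deformation $F_t=f+\sum t_ie_i$, $e_1=1$.

\begin{theorem}\label{real}
For a real representation, the following conditions are equivalent.
\begin{itemize}
\item[\rm(i)] The germ $f$ is $G$-simple.
\item[\rm(ii)] The germ $f$ is of type $A_k$, $D_k$, $E_6$, $E_7$ or $E_8$.
\item[\rm(iii)] The intersection form is negative definite on $H_{\det}$.
\item[\rm(iv)] The equivariant monodromy group acts on $H_{\det}$ through a finite group.
\end{itemize}
\end{theorem}

\begin{proof}
(i)$\Rightarrow$(ii). The Hessian is invariant and has the maximal weight in $Q_f$. So condition (b) holds for the trivial group as well. The implications (ii)$\Rightarrow$(iii)$\Rightarrow$(iv) are clear.

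(iv)$\Rightarrow$(iii). For a real representation, a generic $F_t$ is a Morse function \cite{Ro}, with distinct critical values on distinct orbits. The stabilizer of a critical point acts on the vanishing cycle by $\det$. Therefore $H_{\det}$ has a basis of elements $\delta_j$, each a signed sum over an orbit of mutually orthogonal vanishing cycles. One has $(\delta_j,\delta_j)<0$, and the monodromy group is generated by the reflections in the $\delta_j$.

If this group is finite, it preserves a negative definite form $B$. Then $B(\cdot,\delta_j)=c_j(\cdot,\delta_j)$ with $c_j>0$, and $c_i=c_j$ whenever $(\delta_i,\delta_j)\neq0$. So $B(\delta_i,\delta_j)=\sqrt{c_ic_j}\,(\delta_i,\delta_j)$, which gives (iii).

It remains to derive (i) from (iii) and (iv). For $\gamma\in H_{\det}$ consider the finitely valued function
\[
P_\gamma(t)=\Bigl(\frac{\partial}{\partial t_1}\Bigr)^{(n-3)/2}\int_{\gamma\subset\{F_t=0\}}\frac{dx}{dF_t}\,.
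\]
Near a generic point of the discriminant $\{\Delta=0\}$, the integral has the form $a+b\,\Delta^{n/2-1}$ with holomorphic $a$ and $b$. So $P_\gamma$ is bounded there. The symmetric functions of its branches thus extend holomorphically outside a set of codimension two, hence everywhere. Consequently $P_\gamma$ is bounded near the origin.

Let $\alpha$ be the least spectral number of $f$. On the $t_1$-axis, some period of $dx/df$ has the leading exponent $\alpha-1$ (see \cite{AGV,He}). The cycle can be taken in $H_{\det}$, since the periods over the other isotypic parts vanish. The fixed vectors of the classical monodromy form the radical of the intersection form, so (iii) gives $\alpha\notin\ZZ$. Hence differentiation does not kill the leading term, and boundedness yields $\alpha>(n-1)/2$. By the symmetry of the spectrum, condition (c) holds.
\end{proof}

\section{Skeleta}
We return to arbitrary representations. Let $x_1,\dots,x_r,y_1,\dots,y_m$ be variables with weights less than $1/2$, and let $w_i=\wt x_i$. The case $m=0$ is permitted.

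\begin{definition}
A \emph{skeleton} is a polynomial of weight one of the form
\[
p=e(y)+\sum_{i=1}^r x_i^{a_i}z_i ,
\]
where $e$ has an isolated critical point and each $z_i\neq0$ is either a multiple of one of the variables $x_j$ (possibly $j=i$) or a linear form in $y$. In the second case we require $w_i$ to be less than the weights of all the $y_j$.
\end{definition}

The critical point of $p$ is not assumed to be isolated. Note that $a_i\ge2$ and
\begin{equation}\label{half}
\wt x_i^{a_i}>\tfrac12,\qquad \wt (x_i^{a_i-1}z_i)>\tfrac12,\qquad \wt x_i^{a_i-1}>\tfrac14 .
\end{equation}

\begin{lemma}\label{key}
Let $p$ be a skeleton and let $\xi$ be a vector field of weight zero such that
\begin{itemize}
\item[$(*)$] if $x_l$, $l\ne i$, is a monomial of $\xi(x_i)$, then $x_iz_i$ and $x_lz_l$ have no variable in common.
\end{itemize}
If $\xi p=0$, then $\xi=0$.
\end{lemma}

\begin{proof}
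\emph{Step 1: $\xi(y_j)=0$ for all $j$.} Write the $y$-part of $\xi$ as $\sum x^u\eta_u$, where the $\eta_u$ are vector fields in $y$ of weight $\le0$ and $\wt x^u<1/2$. Consider the coefficient of $x^u$ in $\xi p$. The term $\xi(e)$ contributes $\eta_u(e)\in(y)^2$. By (\ref{half}), the only other contributions come from the terms $x_i^{a_i-1}z_i\,\xi(x_i)$ in which $z_i$ is a form in $y$. They are linear in $y$, since $\xi(x_i)$ has too small a weight to involve $y$. Hence $\eta_u(e)=0$, and $\eta_u=0$ by (\ref{koszul}).

We are left with $\sum_i\xi(x_i^{a_i}z_i)=0$. Call a monomial $v$ of $\xi(x_i)$ \emph{proper} if $v\ne x_i$. A proper monomial is not divisible by $x_i$. We write $i\to l$ if $z_i$ is a multiple of $x_l$.

\emph{Step 2: let $l\to i$, $l\neq i$, and let $v$ be a proper monomial of $\xi(x_i)$. Then there is $j\ne i,l$ such that $j\to l$, $x_j^{a_j-1}$ divides $v$, and $w_j\ge w_l$.}

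Indeed, $x_l^{a_l}v$ occurs in $\xi(x_l^{a_l}z_l)$, because it is not divisible by $x_i$. So it also occurs in $\xi(x_j^{a_j}z_j)$ for some $j\neq l$. A monomial of weight one cannot have two coprime divisors of weight $>1/2$. Therefore $j\to l$ and $x_l^{a_l}v=x_j^{a_j-1}x_lv'$ with a monomial $v'$ of $\xi(x_j)$. Thus $x_j^{a_j-1}$ divides $v$ and $x_l$ divides $v'$, as required.

\emph{Step 3: there are no proper monomials.} Otherwise choose a proper monomial $v$ of $\xi(x_i)$ of maximal weight and, subject to this, of minimal ordinary degree. Let $z$ be a variable of $z_i$. The monomial $M=x_i^{a_i-1}zv$ occurs in $\xi(x_i^{a_i}z_i)$ and hence in $\xi(x_l^{a_l}z_l)$ for some $l\ne i$.

Suppose that $x_l^{a_l}$ divides $M$. Since $\wt v<1/2$, we have $z=x_l$, and $x_l^{a_l-1}$ divides $v$. If $l\to i$, Step~2 gives a second, coprime, divisor of $v$ of weight $>1/4$, which is impossible. So $z_l$ does not involve $x_i$, whereas $M$ does. It follows that $v'=M/x_l^{a_l}$ occurs in $\xi(z_l)$. By Step~1, $l\to k$ for some $k\neq i$, and $v'$ is a proper monomial of $\xi(x_k)$ divisible by $x_i$. The maximality of the weight gives $v'=x_i$. The minimality of the degree then gives $v=x_l$. This contradicts $(*)$.

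Suppose that $x_l^{a_l}$ does not divide $M$. Then $M=x_l^{a_l-1}z'v'$, where $z'$ is a variable of $z_l$ and $v'$ is a proper monomial of $\xi(x_l)$. By (\ref{half}), $x_iz$ and $x_lz'$ have a common variable. If $z'=x_i$, take $j$ as in Step~2. Then $x_j$ divides $v$ and hence $v'$. Since $w_j\ge w_l$, we get $v'=x_j$, and this contradicts $(*)$ because $j\to l$. The case $z=x_l$ is symmetric. Otherwise $z=z'$ differs from $x_i$ and $x_l$. Then $x_l$ divides $v$ and $x_i$ divides $v'$. So $w_i=w_l$ and $v=x_l$, again contradicting $(*)$.

Thus $\xi(x_i)=\lambda_ix_i$. The equation $\xi p=0$ says that $a_i\lambda_i=-\lambda_l$ if $i\to l$, and that $\lambda_i=0$ if $z_i$ is a form in $y$. Taking $|\lambda_i|$ maximal, we get $\xi=0$.
\end{proof}

\begin{lemma}\label{forks}
If a skeleton has an isolated critical point, then the forms $z_i$ which are not multiples of $x_i$ are linearly independent.
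\end{lemma}

\begin{proof}
Let $C$ index a minimal dependent family of such forms. It consists either of two multiples of some $x_k$ with $k\notin C$, or of forms in $y$. On the coordinate subspace of the $x_i$, $i\in C$, one has $dp=\sum_{i\in C}x_i^{a_i}dz_i$. This has zeros outside the origin.
\end{proof}

\section{Invertible polynomials}
By an \emph{invertible polynomial} we mean a sum, in disjoint sets of variables, of chains and loops
\[
x_1^{a_1+1}+x_1x_2^{a_2}+\dots+x_{k-1}x_k^{a_k},\qquad
x_kx_1^{a_1}+x_1x_2^{a_2}+\dots+x_{k-1}x_k^{a_k}
\]
with all $a_i\ge2$. Up to rescaling, these are the quasihomogeneous polynomials in $\mm^3$ with an isolated critical point and with as many monomials as variables \cite{KS}. A \emph{tail} attached to a variable $y$ is a polynomial
\[
yx_1^{a_1}+x_1x_2^{a_2}+\dots+x_{k-1}x_k^{a_k},\qquad k\ge1,\ a_i\ge2 .
\]
Take a skeleton with an isolated critical point. By Lemma~\ref{forks}, a linear change of $y$ and a rescaling of $x$ bring it to the form
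\begin{equation}\label{normal}
p=e(y_1,\dots,y_m)+T_1+\dots+T_s+p_0 ,
\end{equation}
where $T_j$ is a tail attached to $y_j$, $p_0$ is invertible, and the sets of $x$-variables of the summands are disjoint.

For any quasihomogeneous polynomial of the form (\ref{normal}), let $D$ be the finite group of its diagonal symmetries fixing $y$, and let
\[
B(e,s)=\CC[y]\Big/\Bigl(y_1\frac{\partial e}{\partial y_1},\dots,y_s\frac{\partial e}{\partial y_s},\frac{\partial e}{\partial y_{s+1}},\dots,\frac{\partial e}{\partial y_m}\Bigr).
\]

\begin{proposition}\label{corner}
The inclusion of $\CC[y]$ into $\CC[x,y]$ induces an isomorphism $B(e,s)\to(\CC[x,y]/I_p)^D$.
\end{proposition}

\begin{proof}
Let $M_i=x_i^{a_i}z_i$ be the monomials of $p-e$ and let $M_i'=M_i|_{y=(1,\dots,1)}$. The exponent matrix of the $M_i'$ is non-degenerate. So the $M_i$ are linear combinations of the $x_j\,\partial p/\partial x_j$ and lie in $I_p$. Hence the map is well defined.

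A $D$-invariant monomial in $x$ has the form $x^u=\prod (M_i')^{k_i}$ with $k_i\in\ZZ$, that is, $u_j=a_jk_j+\sum_{l\to j}k_l$. We show by induction on $\sum|k_i|$ that it lies in the image. If $u\ne0$, then $K=\max k_i$ is positive; let $K=k_j$. There is at most one $l\ne j$ with $l\to j$, and $u_l\ge0$ gives $k_l\ge-K/2$. As $k_l$ is an integer, it follows that $u_j\ge a_j$, and that $u_j\ge a_j+1$ if $j\to j$. There are three cases.
\begin{itemize}
\item If $M_j$ divides $x^u$, then $x^u\in I_p$.
\item If $z_j=y_t$, we replace $x_j^{a_j}$ by $-\partial e/\partial y_t$. This lowers $k_j$.
\item Otherwise $j\to i$ with $i\ne j$ and $u_i=0$, so that $k_i<0$. The relation $\partial p/\partial x_i$ replaces $x^u$ by a multiple of $x^uM_i/M_j$. This lowers $|k_i|$ and $k_j$.
\end{itemize}
So the map is surjective.

Now let $h(y)=\xi p$, where we may take $\xi$ to be $D$-invariant. Let $x_1,\dots,x_s$ be the first variables of the tails. Set all other $x$-variables equal to zero. The derivatives of $p$ with respect to them vanish then. The $D$-invariant monomials in $x_1,\dots,x_s$ are the monomials in $X_j=x_j^{a_j}$. Hence $h$ lies in the ideal of $\CC[X,y]$ generated by $X_jy_j$ and $X_j+\partial e/\partial y_j$ for $j\le s$ and by $\partial e/\partial y_j$ for $j>s$. Substituting $X_j=-\partial e/\partial y_j$, we see that $h=0$ in $B(e,s)$.
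\end{proof}

\begin{theorem}\label{abelian}
Let $G$ be abelian. A germ is $G$-simple if and only if it is $G$-equivalent to $p(x)+q(u)$, where $q$ is a non-degenerate quadratic form, $G$ acts diagonally on $x$, $p$ is an invertible polynomial, and all invariant monomials in $x$ of weight $\ge1$ lie in $I_p$. Every invertible polynomial occurs: it is simple, and even stable, with respect to its maximal group of diagonal symmetries.
\end{theorem}

\begin{proof}
The sufficiency is contained in Theorem~\ref{crit}. The last assertion follows from Proposition~\ref{corner} with $m=0$.

For the necessity, we may assume that $f\in\mm^3$ satisfies (b) and that $G$ is diagonal. Divide the variables into classes according to their weights and characters. Let $C$ be a class and let $\CC^C$ be its coordinate subspace.

If $f$ does not vanish on $\CC^C$, then each $x_i\in C$ has a power $x_i^{a_i+1}$ lying in $W$. We put $z_i=x_i$.

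If $f$ vanishes on $\CC^C$, then at least $|C|$ of the derivatives $\partial f/\partial x_j$, $x_j\notin C$, are non-zero on $\CC^C$, because their only common zero there is the origin. For each such $j$ and each $x_i\in C$, some monomial $x_i^ax_j$ lies in $W$. We choose distinct such variables $x_j$ as the $z_i$, $x_i\in C$.

This gives a skeleton $p\in W$ with $m=0$. If $\xi\in\fa$ and $x_l$ is a monomial of $\xi(x_i)$, then $x_i$ and $x_l$ belong to one class. So $(*)$ holds for all $\xi\in\fa$. By Lemmas~\ref{key} and~\ref{open}, $p$ is $G$-equivalent to $f$. By Lemma~\ref{forks} it is invertible.
\end{proof}

\begin{remark}
The construction of $p$ used only the inclusion $W\subset I_f$. Thus every quasihomogeneous pair $(f,G)$ with $f\in\mm^3$ and abelian $G$ which has no invariant moduli of weight one is invertible in suitable coordinates. In particular, it has a Berglund--H\"ubsch--Henningson dual. This includes the case of the trivial group.
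\end{remark}

\section{Variables of small weight}\label{small}
In this section we consider a sequence of pairs $(f_\nu,G_\nu)$ in $n$ variables. The germs $f_\nu\in\mm^3$ are quasihomogeneous and satisfy (b), and the weights converge. We omit the index $\nu$; all assertions are meant for large $\nu$. A homogeneous linear form is called \emph{light} if its weight tends to zero.

Let $u$ denote the coordinates whose weights tend to $1/2$ and let $t$ denote the other ones. The weights of the latter are at most $1/2-\eta$ for a fixed $\eta>0$. We have
\[
f=\tfrac12\,u^TS(t)u+b(t)^Tu+f_0(t).
\]
On the subspace $t=0$, the only non-zero derivatives of $f$ are among the quadrics $\frac12u^T\frac{\partial S}{\partial t_j}(0)u$. Hence these have no common zero $u\neq0$. By Bertini's theorem applied to the linear part of $S$, the form $S(t)$ and its restriction to any given hyperplane are non-degenerate for generic $t$.

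Let $\Sigma$ be the graph $u=-S(t)^{-1}b(t)$ over $\{\det S\ne0\}$. The derivatives $\partial f/\partial u_j$ vanish on it. If there are no variables $u$, then $\Sigma=\CC^n$.

\begin{lemma}\label{light}
Let $x$ and $x'$ be non-proportional light forms, let $\rho=x'^{\,d'}/x^{d}$ with positive integers $d$, $d'$ depending on $\nu$, and let $K\subset G$ be the stabilizer of $\rho$. Assume that the index of $K$ is bounded, that $\varepsilon=\wt x^d\to0$, and that $\delta=\wt\rho$ satisfies $0\le\delta=o(\varepsilon)$.

Let $M=x^Nz$ be $K$-invariant, where $z$ is a non-zero homogeneous linear form and $1\le\wt M=1+o(1)$. Then $z$ vanishes on $\Sigma$.
\end{lemma}

\begin{proof}
Let $c+1=[G:K]$ and $k=\lfloor N/d\rfloor$. Let $g$ run through representatives of $G/K$, and put $P_g=g(x'^{\,d'})$, $R_g=g(x^d)$, $\rho_g=P_g/R_g$. The $\rho_g$ are distinct rational functions of $t$. For $0\le a\le k$,
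\[
h_a=\sum_g g(M)\,\rho_g^{\,a}
\]
is an invariant polynomial. Its weight is $\ge1$ and equals $1+o(1)$, uniformly in $a$. By (b), $h_a=\xi_af$ with a homogeneous vector field $\xi_a$ of weight $o(1)$.

Define commuting operators on sequences by $(D_gs)_a=R_gs_{a+1}-P_gs_a$. Their product kills the sequence $h_a$. So the terms of $\prod_gD_g\,\xi$ are fields of weight $o(1)$ annihilating $f$. By (\ref{koszul}) they have only $u$-components. Thus, for a coordinate $t_j$, the sequence $s_a=\xi_a(t_j)$ satisfies $\prod_g D_g\,s=0$.

Fix $g$ and put $r=\prod_{g'\ne g}D_{g'}s$. Then $R_gr_{a+1}=P_gr_a$ for $0\le a<k-c$. As $P_g$ and $R_g$ are coprime, $R_g^{k-c}$ divides $r_0$. But
\[
\wt R_g^{k-c}\ge\wt x^N-(c+1)\varepsilon>\tfrac12-o(1),\qquad \wt r_0\le\tfrac12-\eta+o(1).
\]
So $r=0$. The $c+1$ polynomials $\prod_{g'\neq g}(R_{g'}\tau-P_{g'})$ form a basis of the space of polynomials of degree $\le c$ in $\tau$ over $\CC(t)$. Therefore $s=0$.

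Thus the $h_a$ are combinations of the $\partial f/\partial u_j$ and vanish on $\Sigma$. The Vandermonde determinant of the $\rho_g$ is non-zero, so $M$ vanishes on $\Sigma$. Since $x$ is a form in $t$, so does $z$.
\end{proof}

\begin{lemma}\label{ratio}
There is no function $\rho$ as in Lemma~\ref{light} with $\delta=0$.
\end{lemma}

\begin{proof}
By unique factorization, $K$ preserves the line $\CC x$. Choose a graded $K$-invariant complement to it in the space of linear forms. The corresponding $x$-axis is not critical. So $f$ has a term $M=x^Nz$, where $z\ne0$ lies in $\CC x$ or in the complement, and this term is $K$-invariant. By Lemma~\ref{light}, $z$ vanishes on $\Sigma$. Hence $z$ is a form in $u$. Identifying it with its column of coefficients, we have $z^TS^{-1}b=0$.

For $0\le a\le c$ and a small $\lambda\ne0$, the polynomial $f+\lambda h_a$ has weight one and an isolated critical point. By Lemma~\ref{open} it satisfies (b) as well. It has the same matrix $S$ as $f$. Applying Lemma~\ref{light} to it with the same $M$ and subtracting, we get
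\[
\sum_g g(x^N)\,\rho_g^{\,a}\;z^TS^{-1}g(z)=0,\qquad 0\le a\le c .
\]
Therefore $z^TS^{-1}z=0$. This means that $S$ is degenerate on the hyperplane $z=0$, a contradiction.
\end{proof}

\section{Non-abelian groups}
\begin{proposition}\label{bounded}
For each $n$ there is a number $c(n)$ with the following property. Let $f\in\mm^3$ be a quasihomogeneous germ in $n$ variables satisfying {\rm(b)}, and let $J\in G$. Then there are homogeneous linear coordinates $(x,y)$ and a skeleton $p\in W$ such that
\begin{itemize}
\item[\rm(1)] $G$ permutes the lines $\CC x_i$ and acts on the span of the $y_j$ through a group of order at most $c(n)$;
\item[\rm(2)] for $\xi\in\fa$ and $l\ne i$, the variable $x_l$ is not a monomial of $\xi(x_i)$.
\end{itemize}
\end{proposition}

\begin{proof}
Otherwise there is a sequence of pairs $(f_\nu,G_\nu)$ for which the statement fails with the bound $\nu$. By Jordan's theorem \cite[\S36]{CR}, $G$ has a normal abelian subgroup $A$ of index bounded in terms of $n$. Since $J$ is central, we may assume that $J\in A$. Choose homogeneous coordinates on which $A$ acts by characters $\chi_1,\dots,\chi_n$.

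Pass to a subsequence such that the weights converge and each relation $\prod\chi_i^{k_i}=1$, $k\in\ZZ^n$, holds either for all large $\nu$ or only for finitely many $\nu$. The relations of the first kind form a subgroup $L\subset\ZZ^n$. Let $v_i\in(\ZZ^n/L)\otimes\RR$ be the image of the $i$th basis vector. If $v_i=0$, then $\chi_i$ has bounded order, and $w_i$ is bounded away from zero because $J\in A$. If $v_i\ne0$, the order of $\chi_i$ tends to infinity. Monomials of weight $\le1$ in the non-light coordinates have bounded degree. So, if the product of such a monomial with one more coordinate occurs in $f$, its exponent lies in $L$.

\emph{The vectors of two light coordinates are linearly independent.} Otherwise $\chi_i^{d}=\chi_j^{d'}$ for fixed integers $(d,d')\neq(0,0)$. Then $dw_i-d'w_j$ is an integer tending to zero, so it vanishes, and we may take $d,d'>0$. The ratio of the corresponding powers of the coordinates is $A$-invariant and has weight zero. This contradicts Lemma~\ref{ratio}.

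\emph{The characters $\chi_i$ with $v_i\ne0$ are pairwise distinct.} Suppose that two of them coincide. The two coordinates have the same vector $v$ and the same weight, so neither is light. Let $C_\pm$ be the set of non-light coordinates with vectors in $\pm[1,\infty)v$. At least $|C_\pm|$ partial derivatives of $f$ are non-zero on the coordinate subspace of $C_\pm$. As $f\in\mm^3$, the corresponding coordinates have vectors in $\mp[2,\infty)v$. At most one of all these coordinates is light. Therefore all but at most one of the elements of $C_+\cup C_-$ have vectors in $\pm[2,\infty)v$. But two of them have the vector $v$, a contradiction.

Denote the coordinates with $v_i=0$ by $y$ and the other ones by $x$. The group $G$ permutes the characters of $A$ and preserves their orders. So it permutes the lines $\CC x_i$ and acts on the span of $y$ through a group of bounded order. Property (2) holds since the characters of the $x_i$ are distinct.

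The derivatives $\partial f/\partial x_i$ vanish for $x=0$, since otherwise $v_i=0$. So $e=f|_{x=0}$ has an isolated critical point. Let $a_i$ be the least number such that $f$ contains the product of $x_i^{a_i}$ with a coordinate, and let $x_i^{a_i}z_i$ be the sum of all these terms of $f$. The form $z_i$ has the character $\chi_i^{-a_i}$. So it is a multiple of some $x_l$ or a form in $y$. In the second case $\chi_i^{a_i}$ has bounded order, whence $a_i\to\infty$ and $w_i\to0$. Thus $p=e+\sum x_i^{a_i}z_i$ is a skeleton. It is invariant, because $G$ preserves $e$ and permutes the other summands. This contradicts the choice of the sequence.
\end{proof}

\begin{definition}
A \emph{core} is a triple $(e,s,\Gamma)$. Here $e\in\mm^3$ is a quasihomogeneous polynomial in $y_1,\dots,y_m$, $0\le s\le m$, and $\Gamma$ is a finite group of graded linear symmetries of $e$ which permutes the lines $\CC y_1,\dots,\CC y_s$ and satisfies $B(e,s)^\Gamma=\CC$.

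A polynomial (\ref{normal}) is \emph{built on} this core if the tails attached to the lines of one $\Gamma$-orbit have the same sequence of exponents.
\end{definition}

The polynomials built on the empty core ($m=0$) are the invertible ones.

\begin{theorem}\label{general}
For each $n$ there is a finite set $\mathcal C_n$ of cores with the following property. A germ in $n$ variables is right equivalent to a $G$-simple germ for some finite group $G$ if and only if it is right equivalent to $p(x,y)+q(u)$, where $q$ is a non-degenerate quadratic form and $p$ is built on a core from $\mathcal C_n$.

For a $G$-simple germ, the coordinates can be chosen so that $G$ acts monomially on $x$, through a subgroup of $\Gamma$ on $y$, and linearly on $u$.
\end{theorem}

\begin{proof}
Let $p$ be built on a core. Each element of $\Gamma$ extends to a symmetry of $p$ which permutes and rescales the variables of the tails. Together with $D$, these symmetries generate a finite group $G$ with $G/D=\Gamma$. By Proposition~\ref{corner}, $(\CC[x,y]/I_p)^G=\CC$. A finitely generated algebra is finite over its invariants, so the critical point of $p$ is isolated. By Theorem~\ref{crit}, $p+q$ is $G$-simple.

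Conversely, let $f$ be $G$-simple. By Theorem~\ref{crit}, Lemma~\ref{saito} and Remark~\ref{addJ}, we may assume that $f\in\mm^3$ is quasihomogeneous, that $J\in G$, and that $Q_f^G=\CC$. Let $p$ be the skeleton of Proposition~\ref{bounded}. By Lemmas~\ref{key} and~\ref{open} it is $G$-equivalent to $f$, so it can be written in the form (\ref{normal}). The group $G$ permutes the tails and normalizes $D$. Let $\Gamma$ be its image in the linear group of the variables $y$. By Proposition~\ref{corner}, $B(e,s)^\Gamma=\CC$. So $p$ is built on the core $(e,s,\Gamma)$.

The order of $\Gamma$ is bounded in terms of $n$. A finite group has finitely many representations of a given dimension, and finitely many monomial ones up to monomial changes of the basis. The weights of $y$ are determined by the image of $J$ in $\Gamma$. So, up to linear changes of $y$ preserving the lines $\CC y_1,\dots,\CC y_s$, there are finitely many possibilities for $s$, $\Gamma$ and the weights.

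For each possibility that occurs, fix one $\Gamma$-invariant polynomial $e_0$ of weight one with an isolated critical point. Replacing $e$ by $e_0$ gives another skeleton in $W$. By Lemmas~\ref{key} and~\ref{open} it is again $G$-equivalent to $f$. The triples $(e_0,s,\Gamma)$ are therefore cores, and they form the required set.
\end{proof}

Which subgroups of the symmetry group make a given normal form simple is decided by condition (b). For a fixed action one gets the following statement.

\begin{corollary}\label{series}
For each finite group $G\subset{\rm GL}(n,\CC)$ there is a constant $C$ such that at most one of the exponents $a_i$ in the normal form of a $G$-simple germ exceeds $C$. Thus the $G$-simple germs lie in finitely many series, each with a single varying exponent.
\end{corollary}

\begin{proof}
Otherwise, since $a_iw_i<1$, we get a sequence as in Section~\ref{small} with groups of order dividing $|G|$ and with two light coordinates $x$, $x'$. Let $w$, $w'$ be their weights. Put $d=\lceil\sqrt{w+w'}/w\rceil$ and $d'=\lceil dw/w'\rceil$. Then $\varepsilon=dw\to0$ and $0\le\delta<w'=o(\varepsilon)$. Let $M$ be the least power of $x^{|G|}$ of weight $\ge1$. It is invariant under the stabilizer of $\rho$, which preserves $\CC x$. By Lemma~\ref{light}, $x$ vanishes on $\Sigma$. This is absurd.
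\end{proof}

\section{Examples}
\begin{example}
Let $f=x_1^3+\dots+x_n^3$. The diagonal groups $G\subset(\ZZ/3)^n$ correspond to the ternary codes $G^\perp$. The algebra $Q_f$ has the basis of square-free monomials. So $f$ is $G$-simple if and only if $G^\perp$ contains no word consisting only of zeros and ones and having at least three ones. This shows how varied the admissible groups for one normal form can be.
\end{example}

\begin{example}
We determine the non-invertible germs $f\in\mm^3$ in two variables which are simple for some finite group. By Theorem~\ref{abelian} the group is non-abelian. So the two weights are equal, $f$ is a square-free binary form, and the image $\overline G$ of $G$ in ${\rm PGL}(2,\CC)$ is not cyclic. We may assume that $J\in G$.

All weights in $Q_f$ are less than $2$, and $\dim\fa=1$. So $f$ is $G$-simple if and only if $\dim W=1$. A free $\overline G$-orbit of roots moves in a pencil, while the three exceptional orbits cannot move. Thus the condition means that $f$ is a product of distinct ground forms of $\overline G$ \cite{Kl}. Conversely, such a product is simple for the group of all its symmetries lying over $\overline G$.

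For dihedral groups the products are invertible. So are the tetrahedral forms $x^4\pm2\sqrt{-3}\,x^2y^2+y^4$ and the octahedral form $xy(x^4-y^4)$, in suitable coordinates. There remain fourteen forms:
\begin{center}
\begin{tabular}{l|l}
group & degrees\\ \hline
tetrahedral & $10$\\
octahedral & $8,\ 12,\ 14,\ 18,\ 20,\ 26$\\
icosahedral & $12,\ 20,\ 30,\ 32,\ 42,\ 50,\ 62$
\end{tabular}
\end{center}
The one of least degree is $x^8+14x^4y^4+y^8$. None of them is invertible. Indeed, an invertible binary form of degree $d\ge8$ has a projective symmetry of order at least $d-2\ge6$, and a finite subgroup of ${\rm PGL}(2,\CC)$ containing the tetrahedral group has no such element. Thus non-empty cores are needed in Theorem~\ref{general}.
\end{example}

\begin{example}\label{quartic}
Let $f=x_1^4+\dots+x_7^4$ and let $G$ be the group of its diagonal symmetries with determinant $\pm1$. The space $Q_f^G$ is spanned by $1$ and $(x_1\cdots x_7)^2$. So the spectral numbers of $H^{\det}$ are $7/4$ and $21/4$, and $f$ is not $G$-simple.

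For a quasihomogeneous germ in seven variables, a non-integer spectral number with odd integer part contributes a negative square to the intersection form \cite{St}. Hence the form on $H_{\det}$ is negative definite, and the equivariant monodromy group acts on $H_{\det}$ through a finite group. Theorem~\ref{real} therefore does not extend to arbitrary representations, even of abelian groups. In general its place is taken by condition (c) of Theorem~\ref{crit}.
\end{example}

\end{document}
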